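# Random Noise and Pole Dynamics at the Onset of Flame Acceleration: An Exact Scaling Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the giant cusp of the Michelson–Sivashinsky equation in a wide channel, with white noise of intensity $f$ in the slope. We identify the scale $f_c$ at which the noise starts to change the velocity. For $f$ of this order we prove that the height and position of the front converge to the logarithmic modulus and the phase of one complex amplitude, which obeys a linear stochastic equation with memory. The mean excess velocity of the limit is strictly positive. It follows a Kramers law for $f\ll f_c$, and for $f\gg f_c$ it grows as $\ln^2(f/f_c)$, with an explicit constant and an explicit second term.

## 1. Introduction

A flame in a channel of width $2\pi L$, with Markstein parameter $\nu$, is described at small gas expansion by the Michelson–Sivashinsky equation [1]. This equation has exact pole solutions [2,3]. Among them is the giant cusp of Thual, Frisch and Hénon (TFH) [3], whose linear stability was studied in [4]. In wide channels, very weak noise makes the front move faster than this solution.

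Kupervasser and Olami [5], revising [6], treated the effect by a Kramers argument for the first Fourier mode. They proposed the threshold $f\sim\nu^7/L^5$, and fitted their simulations by the very weak power law $v\sim f^{0.02}$. Noise was modelled by added poles in [7].

Another line of work [8,9] points to an exponentially large amplification near the flame tip. Karlin [10] found numerically that two perturbations, concentrated at the marginal wavenumber, dominate this amplification. He also argued that the velocity depends on the product of the gain and the noise amplitude. The exponential smallness of the threshold is therefore not our claim. To our knowledge, however, no law for the velocity as a function of the random noise has been proved.

We prove such a law for the noise of [5], in the window around the threshold. Taking first the width and then $f/f_c$ to be large, we obtain

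$$v-\frac12=\frac{\nu^2}{8\pi^2L^2}\Big(\ln\frac f{f_c}+\frac32\ln\ln\frac f{f_c}+O(1)\Big)^2 .\tag{1}$$

This is a consequence of a limit theorem for the full nonlinear equation, valid at every fixed $f/f_c$. As in the numerical check of the potential in [5], we take $L/\nu$ to be an even integer.

Several tools come from elsewhere. Hastings [11] used a triangular stability matrix in a related pole model. Lower bounds on growth rates by subharmonicity go back to Herman [12]. Our memory kernel is one of the distributions reviewed in [13].

Section 2 gives the equations and the stability estimates for the giant cusp. Section 3 states and proves the results on noise. Section 4 summarizes them.

## 2. Equations of Motion and Pole Decomposition in a Channel

Let $\Lambda$ multiply the $k$-th Fourier mode by $|k|$. The height $h(\theta,t)$ is $2\pi$-periodic and, without noise, obeys

$$h_t=\frac{h_\theta^2}{2L^2}+\frac{\nu}{L^2}h_{\theta\theta}+\frac1L\Lambda h+1 .$$

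Each mode $k\ne0$ of the slope $h_\theta$ is forced by white noise of intensity $f/L$. Put $h=t+2\nu H$, $\tau=\nu t/L^2$ and $R=L/\nu=2N$. Then

$$dH=(H''+H'^2+R\Lambda H)\,d\tau+dB,\qquad B=\varepsilon\sum_{k\ne0}\frac{W_k}{|k|}e^{ik\theta},\qquad \varepsilon^2=\frac{fL}{4\nu^3}.\tag{2}$$

Here $W_1,W_2,\dots$ are independent complex Brownian motions, $\mathbb E|W_k(1)|^2=1$ and $W_{-k}=\bar W_k$. Solutions are global by the usual energy estimate for the stochastic Burgers equation [14], since $\Lambda$ is of lower order.

We write $\langle\cdot\rangle$ for the mean in $\theta$, $\phi_k$ for Fourier coefficients, $D=-i\partial_\theta$ and $z=e^{-i\theta}$. Constants $C$ do not depend on $N$. The relation $a\lesssim b$ means $a\le C(\ln R)^Cb$, and $a\asymp b$ means $b/C\le a\le Cb$.

For a positive function $\phi$,

$$\phi''+R\phi\Lambda\ln\phi-N^2\phi=-(D-N)^2\phi+U\phi,\qquad U=2R\sum_{l\ge1}l\,(\ln\phi)_{-l}\,z^l.\tag{3}$$

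The left side is the noiseless time derivative of $\phi=e^{H-N^2\tau}$. Multiplication by $U$ only lowers wavenumbers, so the right side describes a one-way cascade.

### 2.1 Properties of the stationary solution

By [3], there are $0<y_1<\dots<y_N$ such that, with $y_{-j}=-y_j$,

$$\sum_{k\ne j}\coth\frac{y_j-y_k}2=R\qquad(j>0).\tag{4}$$

The giant cusp is $H_*+N^2\tau$, where

$$H_*=\ln\phi_*,\qquad \phi_*=\prod_{j=1}^N(2\cosh y_j+2\cos\theta).$$

The poles of its slope are $\zeta_j=\pi-iy_j$. Put

$$a_j=e^{-y_j},\qquad p_l=\sum_{j>0}a_j^l,\qquad S=\sum_{j>0}\frac1{e^{y_j}-1},\qquad M=\max\phi_*,$$

and

$$\chi(z)=z^N\phi_*=\prod_{j>0}(1+a_jz)(1+z/a_j)=\sum_{m=0}^{2N}c_mz^m .$$

Then $c_0=1$ and $c_m=c_{2N-m}$. By (3),

$$(z\partial_z)^2\chi=V\chi,\qquad V(z)=2R\sum_{j>0}\frac{a_jz}{1+a_jz}=\sum_{l\ge1}V_lz^l.\tag{5}$$

Finally, let $\omega_m=c_{m-1}/c_m$ and $n_j=Ne^{-|y_j|/2}$.

**Lemma 1.**

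(a) $N/4\le p_1\le N$ and $\sum_{j>0}e^{y_j}\le4N^2$. Also $S\lesssim R$, $\|H_*'\|_\infty\lesssim R$ and $|V_l|\lesssim R^2/l$.

(b) For $1\le m\le N$, $\omega_m$ increases with $m$, and
$$\frac{m^2}{4N^2}\le\omega_m\le\min\Big(\frac{2m^2}{N^2},\frac m{2N-m+1}\Big),\qquad c_m\le c_Ne^{-(N-m)^2/2N}.$$
Moreover $4^N\le M\le2e^{4N}$, $c_N\asymp MR^{-1/2}$ and $\langle\phi_*^4\rangle\asymp M^4R^{-1/2}$.

(c) $n_j\ge1/2$. The gap between $y_j$ and a neighbour is at most $C/n_j$, and is $\gtrsim1/n_j$.

(d) $|\phi_*'(\zeta_j)|\ge e^{Ny_j}/C$ for $j>0$, and $\min\phi_*\gtrsim1/R$.

*Proof.* (a) The numbers $c_m/M$ form the law of a sum of $2N$ independent Bernoulli variables, with mean $N$. So (5) gives
$$N^2\le V(1)\le N^2+N/2 .$$
Since $V(1)\le2Rp_1$, we get $p_1\ge N/4$. Also $\sum e^{y_j}\le c_1=V_1=2Rp_1$.

For $u=H_*'$ the steady equation reads $u'+u^2+R\Lambda H_*=N^2$. Averaging gives $\|u\|_2=N$. Differentiating and testing against $u$ gives $\|u'\|_2\le RN$. Splitting the Fourier series at $|k|=R^2$ now yields
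$$\|\Lambda H_*\|_\infty\le C\|u\|_\infty\ln R+CN .$$
At an extremum of $u$ we have $u^2\le N^2+R\|\Lambda H_*\|_\infty$. Hence both sup norms are $\lesssim R$. Finally, $\Lambda H_*(\pi)=-2S$ and $|V_l|=2Rp_l\le2RS/l$.

(b) Let $c^j_m$ be the coefficients of $\chi/(1+a_jz)$, and put $\pi^j_m=a_jc^j_{m-1}/c_m=1-c_m^j/c_m$. Define $\tilde\pi_m^j$ in the same way, with $1/a_j$ in place of $a_j$. The definitions and (5) give

$$\pi_m^j=a_j\omega_m(1-\pi^j_{m-1}),\quad \tilde\pi_m^j=\frac{\omega_m}{a_j}(1-\tilde\pi^j_{m-1}),\quad \sum_j(\pi^j_m+\tilde\pi_m^j)=m,\quad 2R\sum_j\pi^j_m=m^2.\tag{6}$$

All these polynomials have real zeros. By Newton's inequalities, $\omega_m$ and $\pi^j_m$ increase with $m$, and $c_m/\binom{2N}m$ increases up to $m=N$. The last fact gives $\omega_m\le m/(2N-m+1)$ and the Gaussian bound.

Removing both factors with index $j$ leaves a palindromic polynomial. If $e$ is its middle coefficient, then $c^j_N-a_jc^j_{N-1}=(a_j^{-1}-a_j)e>0$. Thus $\pi_m^j\le1/2$ for $m\le N$. The remaining bounds on $\omega_m$ follow from (6) and (a). They imply $c_m\le(2N)^{2m}/m!^2$, which bounds $M$ from above; the lower bound is immediate. The estimates of $c_N=\langle\phi_*\rangle$ and $\langle\phi_*^4\rangle$ follow from
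$$\cos^{2N}(\theta/2)\le\phi_*/M\le e^{-p_1\sin^2(\theta/2)} .$$

(c) For $y\ge0$, the function $X(y)=\chi(-e^{-y})$ vanishes exactly at the $y_j$, and
$$X''=-QX,\qquad Q=2R\sum_{k>0}\frac1{e^{y+y_k}-1},\qquad N^2e^{-y}\le Q\le2RSe^{-y}.$$
Sturm comparison gives the bounds on the gaps, as well as $y_1\le C/N$ and $y_N\ge2\ln N-C$. Part (a) gives $n_j\ge1/2$ and $y_1\gtrsim1/R$.

(d) Beyond $y_N$, $X$ is concave and $X\ge1-c_1e^{-y}$. Thus $X(\ln8N^2)\ge1/2$ and $X'(y_N)\ge1/C$. Since $Q$ decreases, so does $X'^2+QX^2$, which is therefore at least $1/C$ on $[0,y_N]$. Evaluate it at $y_j$, and at $0$, where $X'=-NX$ and $|X|=\min\phi_*$. ∎

### 2.2 Stability of the cascade

Put $D_m=c_{\min(m,N)}$ and $d_m=D_mD_{m-1}$. Define

$$\Gamma_m=\frac{m(N+1)}{N+1-m},\quad h_m=\frac{\omega_m}{1-\omega_m}\quad(m\le N);\qquad \Gamma_m=m^2-N^2,\quad h_m=\sqrt R\quad(m>N).$$

Lemma 1(b) gives $\sum_{l\ge1}c_{m-l}\le Ch_mD_m$. For $m\le N$ it also gives $h_m\le2N\omega_m/(N+1-m)$ and $h_m/\Gamma_m\le4/N$. We use the norms

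$$\|g\|_s^2=\sum_{m\ge1}\Gamma_m^s\frac{|g_m|^2}{d_m},\qquad \|b\|_{s*}^2=\sum_{m\ge1}\Gamma_m^sd_m|b_m|^2 .$$

Let $\varsigma$ be real, suppose $\sup_l|\delta V_l|\lesssim R^{1/8}$, and set

$$(\mathcal Lg)_m=(-m^2+i\varsigma m)g_m+\sum_{l=1}^m(V_l+\delta V_l)g_{m-l}.$$

**Lemma 2.** There are weights $1\le\beta_m\lesssim1$, depending only on $N$, such that for large $N$ and $g_0=0$,
$$\operatorname{Re}\sum_{m\ge1}\frac{\beta_m}{d_m}\bar g_m(\mathcal Lg)_m\le-\|g\|_1^2/C .$$

*Proof.* Take $\beta_m=1$ for $m>N$, and $\beta_m-\beta_{m+1}=\Gamma_m/m^2$ for $m\le N$. The term in $\varsigma$ contributes nothing, so we drop it. First let $\delta V=0$.

For each $j$ define $u^j$ by $g_m=u_m^j+a_ju^j_{m-1}$ and $u_0^j=0$. Multiplication by $V$ then sends $g$ to $2R\sum_ja_ju^j_{m-1}$.

For $m\le N$ write $u_m^j=c_m^jv_m^j$ and $g_m=c_m\psi_m$. Omitting the index $j$, we have $\psi_m=(1-\pi_m)v_m+\pi_mv_{m-1}$. By (6),
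$$\frac{\bar g_m(\mathcal Lg)_m}{d_m}=2R\sum_ja_j\vartheta_m\bar\psi_m(v_{m-1}-v_m),\qquad \vartheta_m=(1-\pi_{m-1})(1-\pi_m).$$
The factor $\vartheta_m\ge1/4$ decreases with $m$. Since $\pi_m\le1/2$,
$$2\operatorname{Re}\bar\psi_m(v_{m-1}-v_m)\le|v_{m-1}|^2-|v_m|^2 .$$

For $m>N$ we use
$$(\mathcal Lg)_m=-(m^2-V(1))g_m+2R\sum_j\frac{a_j}{1+a_j}(u_{m-1}-u_m).$$
The same inequality applies, with $a_j/(1+a_j)$ in place of $\pi_m$. The sum over $m>N$ of the second terms telescopes to at most
$$R\sum_ja_j|u_N|^2/c_N^2\le R\sum_ja_j\vartheta_N|v_N|^2 .$$

Summation by parts now bounds the whole form by
$$-\frac R4\sum_ja_j\sum_{m\le N}\frac{\Gamma_m}{m^2}|v_m^j|^2-\frac34\sum_{m>N}\Gamma_m\frac{|g_m|^2}{d_m}.$$
This is at most $-\|g\|_1^2/C$. Indeed, $|\psi_m|^2\le|v_m|^2+|v_{m-1}|^2$, consecutive values of $\Gamma_m/m^2$ are comparable, $p_1\ge N/4$, and $\omega_m\asymp m^2/N^2$.

For the term in $\delta V$ we use the Hilbert–Schmidt bound
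$$\sum_{m>k\ge1}\frac{d_k}{d_m\Gamma_m\Gamma_k}\lesssim\sum_{m\le N}\frac{h_m}{N\Gamma_m}\cdot\frac{C}{1}\wedge\frac{m}{N^3}+\sum_{m>N}\frac1{\Gamma_m}\lesssim\frac1R .$$
To obtain it, note that $d_k/d_m\le(D_k/D_m)(D_{k-1}/D_k)$. For $m\le N$, use $\omega_k/\Gamma_k\le2/N$ and $h_m/\Gamma_m\le4m/N^2$. For $m>N$, use $\sum_k1/\Gamma_k\lesssim1$. So the term in $\delta V$ is $\lesssim R^{1/8-1/2}\|g\|_1^2$ and is absorbed. ∎

Substituting $g_m=d_m\bar b_m/\beta_m$ shows that the transpose of $\mathcal L$ is dissipative too. Its energy is $\sum d_m|b_m|^2/\beta_m$ and its dissipation is $\gtrsim\|b\|_{1*}^2$.

Approximate solutions of the cascade come from the simpler chain

$$\dot\psi_m=m^2(\psi_{m-1}-\psi_m)+i\varsigma m\psi_m\qquad(1\le m\le2N).\tag{7}$$

We set $\psi_m=\psi_{2N}$ for $m>2N$. Let $\psi^0$ solve the chain with $\varsigma=0$ for all $m\ge1$, with the same $\psi_0$ and the same initial data.

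**Lemma 3.** Suppose $|\varsigma|+|\dot\varsigma|\lesssim1/R$. Suppose also that $\psi^0_m$ ($m\ge0$) and $\dot\psi_m^0$ ($m\ge1$) are uniformly bounded. Then $\psi_\infty=\lim_m\psi_m^0$ is Lipschitz, and $|\psi_m-\psi_\infty|\lesssim1/(m+1)$ for $m\le2N$. The residual $\mathcal R_m=(\mathcal L(c\psi))_m-c_m\dot\psi_m$ satisfies
$$|\mathcal R_m|\lesssim R^{1/8}h_mD_m,\qquad\|\mathcal R\|_{-1}\lesssim R^{1/8}.$$

*Proof.* The chain has a maximum principle: a source $F_m$ raises the bound at level $m$ by at most $\sup|F_m|/m^2$. Applied to $\psi-\psi^0$ and to its time derivative, it gives $|\psi_m-\psi_m^0|\lesssim1/R$ and $|\dot\psi_m|\lesssim1$. Hence $|\psi_m-\psi_{m-1}|\lesssim m^{-2}$, and likewise for $\psi^0$. This proves the first assertions.

By (5),
$$\mathcal R_m=\sum_{l\ge2}V_lc_{m-l}(\psi_{m-l}-\psi_{m-1})+\sum_{l\ge1}\delta V_lc_{m-l}\psi_{m-l}.$$
The $l$-th term of the first sum is $\lesssim R^2c_{m-l}/(m(m-l+1))$. For $m\le N$ this is $\lesssim c_{m-l+1}$. For $m>N$ the first sum is $\lesssim M$. This proves the pointwise bound. Finally,
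$$\|(h_mD_m)\|_{-1}^2\lesssim\sum_{m\le N}\frac1{N+1-m}+R\sum_{m>N}\frac1{\Gamma_m}\lesssim1 .\qquad∎$$

### 2.3 Stability of the pole column

On the indices $\pm1,\dots,\pm N$ define
$$(A\rho)_j=\sum_{k\ne j}\kappa_{jk}(\rho_j-\rho_k),\qquad \kappa_{jk}=\frac1{2\sinh^2((y_j-y_k)/2)} .$$

**Lemma 4.** If $\dot\rho=-A\rho+F$ on $[0,T]$, with $\rho(0)=0$ and $\sum_j|F_j|\lesssim1$, then $|\rho_j-\rho_1|\lesssim n_j^{-2}$ for all $j$.

*Proof.* We first show that
$$|g_j-g_1|^2\lesssim n_j^{-2}(g,Ag)\quad\text{for every }g.$$
Join $\{j\}$ to $\{1\}$ by $O(\ln R)$ sets of poles. Start with the poles within distance $1/n_j,2/n_j,\dots,1$ of $y_j$. Move the unit window to $y_1$ in bounded steps, and then shrink it dyadically.

If the union of two consecutive sets has diameter $d$, each has at least $dn_j/C$ elements, by Lemma 1(c). Also $\kappa\ge1/(Cd^2)$ on the union. By Cauchy–Schwarz, the two means of $g$ differ by at most $C(g,Ag)^{1/2}/n_j$. This proves the inequality.

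Now solve $Ag=\mathbf e_j-\mathbf e_1$ with $g_1=0$. The maximum principle gives $\|g\|_\infty=g_j=(g,Ag)\lesssim n_j^{-2}$.

The norm of $e^{-sA}$ on $\ell^\infty$ is at most $1$ for $s>0$, and at most $\sqrt{2N}$ for $\operatorname{Re}s\ge0$. By the two-constants theorem it is at most $e$ for $|\arg s|\le\pi/\ln2N$. Cauchy's formula then gives $\|Ae^{-sA}\|\lesssim1/s$; this is Stein's interpolation argument [15]. Therefore
$$\|e^{-sA}(\mathbf e_j-\mathbf e_1)\|_\infty\lesssim\min(1,n_j^{-2}/s).$$
Duhamel's formula finishes the proof. ∎

## 3. Noise, Pole Dynamics and the Acceleration of the Front

### 3.1 The scaling laws

Write $\chi^2=\sum u_kz^k$. Define $\sigma>0$ and a standard complex Brownian motion $W$ by

$$\sigma W=\varepsilon\sum_{k=1}^{2R}\frac{u_k}kW_k .$$

Thus
$$\sigma^2=\frac f{f_c},\qquad f_c=\frac{4\nu^3}{L\sum_{k\ge1}u_k^2/k^2}.$$
By Lemma 1(b), $u_k\le Cc_N^2\sqrt R\,e^{-(k-R)^2/4N}$ and $\sum u_k^2\asymp M^4R^{-1/2}$. It follows that

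$$f_c\asymp\nu^2R^{3/2}M^{-4},\qquad\varepsilon M^2\asymp\sigma R^{5/4}.\tag{8}$$

Let $P$ be the distribution function of $\sum_{m\ge1}E_m/m^2$, where the $E_m$ are independent unit exponential variables. Let $K=P'*P$. Both functions are smooth and vanish to all orders at $0$. The Laplace transform of $P'$ is $\pi\sqrt p/\sinh\pi\sqrt p$, and inversion of its square gives

$$K(\tau)=4\pi^{5/2}\tau^{-3/2}\sum_{n\ge1}n^2e^{-\pi^2n^2/\tau}.$$

The amplitude equation is

$$Z(\tau)=1+\sigma\int_0^\tau K(\tau-s)\,\overline{Z(s)}\,dW(s).\tag{9}$$

The law of $Z$ depends only on $\sigma$.

**Theorem 1.** Fix $\sigma>0$ and $T>0$. Almost surely $Z$ has no zeros. Let $H$ solve (2) with $H(0)=H_*$ and $f=\sigma^2f_c$. Then, with probability tending to one as $N\to\infty$,
$$\sup_{\theta,\ \tau\le T}\Big|H(\theta,\tau)-N^2\tau-\ln|Z(\tau)|-H_*\Big(\theta+\frac{\arg Z(\tau)}N\Big)\Big|\le R^{-1/9},$$
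where $\arg Z$ is continuous and starts at $0$.

Let $v$ be the average of $h_t-1$ over $\theta$ and over $0\le t\le TL^2/\nu$. Theorem 1 gives

$$\frac{L^2}{2\nu^2}\Big(v-\frac12\Big)\longrightarrow\frac{\ln|Z(T)|}T\quad\text{in law}.\tag{10}$$

Put $\lambda_T(\sigma)=T^{-1}\mathbb E\ln|Z(T)|$.

**Theorem 2.**

(i) $\lambda_T(\sigma)$ is strictly positive and strictly increasing in $\sigma>0$.

(ii) As $\sigma\to0$, $\sigma^2\ln\lambda_T(\sigma)\to-I_T$, where $0<I_T<\infty$ is the least action defined in Section 3.5.

(iii) Define $\mu$ by $2\pi\sqrt\mu=\ln\sigma+\frac34\ln\ln\sigma$. There are absolute constants $C$ and $\sigma_0$ such that, for all $\sigma\ge\sigma_0$ and $T\ge1$,
$$\mathbb E\,\big|T^{-1}\ln|Z(T)|-\mu\big|\le C\ln\sigma .$$

Statements (10) and (iii) together are the precise meaning of (1).

### 3.2 The amplitude does not vanish

We define integrals of Lipschitz functions against a continuous path by integration by parts. For a continuous $w$ with $w(0)=0$, let $Z[w]$ solve

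$$Z(\tau)=1+\int_0^\tau K(\tau-s)Z(s)\,dw(s).\tag{11}$$

After integration by parts, $(Z,\dot Z)$ solves a linear Volterra system whose kernel is bounded by $C_T\|w\|_\infty$. So $Z[w]\in C^1$ is unique, continuous in $w$, and entire along complex lines. It obeys $|Z|\le e^{C_T\|w\|_\infty}$. The same existence, uniqueness and bound hold for (9).

Let $\tilde W$ be a complex Brownian motion. Write $\tilde W=W^\parallel+W^\perp$, where $W^\parallel$ is a piecewise linear interpolation and $W^\perp$ is the independent remainder. As the mesh shrinks, $Z[\sigma W^\perp]$ is zero-free on $[0,T]$ with probability tending to one.

On that event, $\alpha\mapsto Z[\sigma(\alpha W^\parallel+W^\perp)](\tau)$ is entire and not identically zero, for every $\tau$. At each of its zeros, some $\alpha$-derivative has a simple zero. By the implicit function theorem, the values of $\alpha$ that give a zero for some $\tau$ lie on countably many $C^1$ curves. They have zero area. Since $W^\parallel$ has a density, $Z[\sigma\tilde W]$ is almost surely zero-free.

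By Lévy's theorem, $W=\int(Z/\bar Z)\,d\tilde W$ is a complex Brownian motion, and $Z[\sigma\tilde W]$ solves (9) with this $W$. So the solution of (9) has the law of $Z[\sigma\tilde W]$. In particular it has no zeros.

### 3.3 The noise and the moving frame

Let $dY_k=-\gamma_kY_k\,d\tau+dB_k$ with $Y(0)=0$, where
$$\gamma_k=\big|k^2-R|k|\big|+R^{3/2}.$$
Put $\tilde Y_k=(\gamma_k-k^2+R|k|)Y_k$. By (3), the function $\phi=e^{H-Y-N^2\tau}$ solves

$$\phi_\tau=-(D-N)^2\phi+U\phi+G,\qquad G=(\tilde Y+Y'^2)\phi+2Y'\phi'.\tag{12}$$

Let $\tilde Y^{\rm lo}$ be the part of $\tilde Y$ with $|k|<R-\sqrt R\ln R$, and let $\tilde Y^{\rm hi}$ be the rest. Also put
$$\mathcal B(x,\tau)=\sum_{k=1}^{2R}u_ke^{i(k-R)x}(B_k-Y_k).$$
With probability tending to one, uniformly in $\theta$, $x$ and $\tau\le T$,

$$|\tilde Y^{\rm hi}|\lesssim\varepsilon,\quad|Y'|\lesssim\varepsilon R^{-1/2},\quad|Y|+|\tilde Y^{\rm lo}|\lesssim\varepsilon R,\quad|\mathcal B(0,\tau)-\sigma W|\lesssim R^{-3/4},\quad|\partial_x\mathcal B|\lesssim R^{1/2}.\tag{13}$$

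Indeed, these are bounds on the standard deviations of Gaussian fields. They follow from $\mathbb E|Y_k|^2\le\varepsilon^2/(2k^2\gamma_k)$, from $\sum1/\gamma_k\lesssim1/R$, and from the bound on $u_k$. The increments are Hölder in mean square, with relative constants polynomial in $R$. The inequalities of Dudley and Borell therefore cost only logarithms.

We work on the event where (13) holds, $|W|\le A_0$ and $|Z|\ge1/A_0$ on $[0,T]$. Its probability is arbitrarily close to one when $A_0$ and then $N$ are large. From now on the argument is deterministic, and constants may depend on $A_0$, $\sigma$ and $T$.

Define
$$\Phi=1+\sigma\int_0^\tau P(\tau-s)\bar Z\,dW,\qquad Z_N=1+P'*(\phi_N-1)=|Z_N|e^{-iNx(\tau)},\qquad x(0)=0 .$$
Note that $Z=1+P'*(\Phi-1)$. Hats denote the moving frame: $\hat\phi(\theta)=\phi(\theta+x)$.

Write $\hat\phi=p+\phi^++\phi^-$, where $p$ contains the modes $|k|\le N+1$ and $\phi^\pm$ contains the modes $\pm k>N+1$. Partial fractions give

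$$r:=\frac p{\phi_*}=r_0+\frac qz+\bar qz+\sum_{j>0}\Big(\frac{\rho_ja_j}{z+a_j}+\frac{\bar\rho_ja_jz}{1+a_jz}\Big),\tag{14}$$

with $r_0=\langle r\rangle$ real and $q=\hat\phi_{N+1}$. Set $\rho_{-j}=-\bar\rho_j$. The residue of $r$ at $\zeta_j$ is then $-i\rho_j$ for every $j$. Multiplying (14) by $\phi_*$ gives, for $0\le m\le N$,

$$\frac{\hat\phi_{N-m}}{c_m}=r_0+\frac q{\omega_{m+1}}+\bar q\omega_m+\sum_{j>0}\big(\rho_j(1-\tilde\pi^j_m)+\bar\rho_j\pi^j_m\big).\tag{15}$$

Let $\delta=R^{-7/8}$ and $\|e\|_{BV}=\|e\|_\infty+\|e'\|_{L^1}$. Let $\tau_*\le T$ be the largest time up to which the following hold.

- **(H1)** $|\phi_N-\Phi|\le1/(2A_0)$.
- **(H2)** $\hat\phi=|Z_N|\phi_*(1+e)$ with $\|e\|_{BV}\le\delta$.
- **(H3)** $\sum_{j>0}|\rho_j|/(e^{y_j}-1)\le\delta$ and $\sum_{|k|>N}k^2|\phi_k|^2\le1$.

We shall improve each of them on $[0,\tau_*]$.

By (H1), $|Z_N|\ge1/(2A_0)$ and the derivatives of $Z_N$ are bounded. Hence $|x|+|\dot x|+|\ddot x|\le C/R$.

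By (H2), the coefficients of $\hat U$ are $V_l+\delta V_l$ with $|\delta V_l|\le CR\delta=CR^{1/8}$. So Lemmas 2 and 3 apply with $\varsigma=\pm\dot x$.

By (H2), (H3), (15) and Lemma 1,
$$|\phi_k|\le R^Cc_Ne^{-\min(k^2,N^2)/2N}.$$

Split $G=G^1+G^2$ with $G^2=\tilde Y^{\rm lo}\phi$. A mode $k$ of $\tilde Y^{\rm lo}$ satisfies $(N-m)_++|N+m-k|\ge\sqrt R\ln R$ for every $m\ge0$. Also $\|\phi\|_{L^1}\le Cc_N$ and $\|\phi'\|_{L^1}\le CM$. Together with (8) and (13), these facts give

$$M\|G^1\|_{L^1}\lesssim R^{3/4},\qquad D_m|G^2_{N+m}|\le R^{-10},\qquad\|G\|_{L^1}\le e^{-R/C}.\tag{16}$$

### 3.4 Proof of Theorem 1

Put $b_m=\phi_{N+m}e^{imx}$ for $m\in\mathbb Z$. For $m\ge0$, equation (12) becomes

$$\dot b_m=(\mathcal L^{\mathsf T}b)_m+e^{imx}G_{N+m},\qquad\varsigma=\dot x.\tag{17}$$

**Step 1: the modes above $N$ are small.** Lemma 1(b) gives $\sum_md_m/\Gamma_m\lesssim c_N^2/R$. By (16), the source in (17) has $\|\cdot\|_{-1*}^2\lesssim R^{-1/2}$. The transposed form of Lemma 2 then yields

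$$\sup_\tau\|b\|_{0*}^2+\int_0^{\tau_*}\|b\|_{1*}^2\,d\tau\lesssim R^{-1/2}.\tag{18}$$

**Step 2: the effective noise.** Fix $i\in\{0,1,2\}$ and $\tau\le\tau_*$. Solve (7) with $\psi_m(0)=\delta_{mi}$, constant $\psi_0$, and $\varsigma(u)=\dot x(\tau-u)$. The hypotheses of Lemma 3 follow from the maximum principle. For $i=0$ we have $\psi_\infty=P$.

Differentiating $\sum_{m\ge0}c_m\psi_m(\tau-s)b_m(s)$ in $s$ gives
$$c_ib_i(\tau)=\delta_{i0}+\int_0^\tau\sum_{m\ge0}c_m\psi_m(\tau-s)e^{imx}G_{N+m}\,ds+\int_0^\tau\sum_{m\ge1}\mathcal R_mb_m\,ds .$$
The last term is $\lesssim R^{1/8-1/4}$, by Lemma 3 and (18).

In the middle term we replace $\psi_m$ by $\psi_\infty$. Since $\sum c_m/(m+1)\le CM/R$, this costs $\lesssim R^{-1/4}$ by (16). The remaining sum is
$$\sum_mc_me^{imx}G_{N+m}=e^{iNx}\big\langle e^{-iR\theta}\phi_*(\theta-x)\,G\big\rangle .$$

Next we replace $\phi$ by $|Z_N|\phi_*(\theta-x)$ in $G$, and drop $Y'^2$. For $G^1$ the cost is $\lesssim\varepsilon M^2R^{-1/2}\delta\lesssim R^{-1/8}$, by (H2) and (13). For $G^2$, the bound in (16) holds both before and after the replacement. What remains is exactly
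$$\bar Z_N\sum_{k=1}^{2R}u_ke^{i(k-R)x}\big(\tilde Y_k+(k^2-Rk)Y_k\big)=\bar Z_N\,(\partial_\tau\mathcal B)(x,s).$$

By (13), both $\mathcal B(x(s),s)-\sigma W(s)$ and $\dot x\,\partial_x\mathcal B$ are $\lesssim R^{-1/2}$. Integrating by parts, we obtain

$$\Big|c_ib_i(\tau)-\delta_{i0}-\sigma\int_0^\tau\psi_\infty(\tau-s)\bar Z_N\,dW\Big|\lesssim R^{-1/8}.\tag{19}$$

Take $i=0$ and convolve with $P'$. Then $Z_N$ solves (9) up to an error $\lesssim R^{-1/8}$ in $C^1$. Gronwall's inequality, with constants independent of $N$, gives

$$\|Z_N-Z\|_{C^1}+\|\phi_N-\Phi\|_\infty\lesssim R^{-1/8}.\tag{20}$$

This improves (H1).

For $i=1,2$, (19) gives $|q|=|b_1|\lesssim R^{-2}$ and $|b_2|\lesssim R^{-4}$. For $3\le m\le R^3$, (18) gives $|b_m|\lesssim R^{1-2\min(m,10)}$. For $m>R^3$, Duhamel's formula in (17) gives
$$\sup_\tau|b_m|\lesssim m^{-2}\sup_\tau\Big(R^2\sum_{k>m}|b_k|+\|G\|_{L^1}\Big).$$
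Summing over $m>R^3$ absorbs the first term, so $|b_m|\lesssim m^{-2}e^{-R/C}$. Consequently

$$\sum_k|\phi^\pm_k|\lesssim R^{-4},\qquad\|\partial_\theta\phi^\pm\|_{L^2}\lesssim R^{-3}.\tag{21}$$

This improves the second part of (H3). With (H2) and Lemma 1(d), it also gives $|r_0|\le C$.

**Step 3: the poles.** Let $\Pi_\pm$ project onto $\pm k>N+1$, and let $\Pi$ project onto $|k|\le N+1$. Then
$$p_\tau=-(D-N)^2p+\hat Up+\dot xp'+J,$$
where
$$J=\hat U(\phi^++\phi^-)-\Pi_+(\hat U\phi^+)-\Pi_-(\hat U\hat\phi)+\Pi\hat G .$$
The function $RD\hat\phi+\hat U\hat\phi=R\hat\phi\Lambda\ln\hat\phi$ is real. Therefore
$$\Pi_-(\hat U\hat\phi)=2R\Lambda\phi^-+\overline{\Pi_+(\hat U\phi^+)} .$$
So $J$ contains only modes $k\le N+1$, and $|J_k|\lesssim R^{-2}$ by (21). By Lemma 1(a,d),
$$\sum_{j>0}\Big|\frac{J(\zeta_j)}{\phi_*'(\zeta_j)}\Big|\lesssim R^{-2}\sum_{j>0}\frac1{a_j(1-a_j)}\lesssim1 .$$

In the lower half-plane, with $\delta V=\sum\delta V_lz^l$,
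$$r_\tau=r''+\Big(\frac{2\phi_*'}{\phi_*}-iR\Big)r'+\delta V\,r+\dot x\Big(r'+\frac{\phi_*'}{\phi_*}r\Big)+\frac J{\phi_*}.$$
By (4), near $\zeta_j$,
$$\frac{2\phi_*'}{\phi_*}-iR=\frac2{\theta-\zeta_j}+\Big(\sum_{k\ne j}\kappa_{jk}-\frac16\Big)(\theta-\zeta_j)+\cdots .$$
Taking residues gives, for $j>0$,

$$\dot\rho_j=-(A\rho)_j+iN\dot x\rho_j+F_j,\qquad F_j=\delta V(\zeta_j)\rho_j+i\dot x\,r^{(j)}+2i\,\partial_\theta\Big(\frac qz+\bar qz\Big)\Big|_{\zeta_j}+\frac{iJ(\zeta_j)}{\phi_*'(\zeta_j)}.\tag{22}$$

Here $r^{(j)}$ is the constant term of the Laurent series of $r$ at $\zeta_j$. The equations for $j<0$ follow by reflection.

We sum the terms of $F_j$ in absolute value.

- The first sums to $\lesssim R\delta^2$, by (H3) and $|\delta V(\zeta_j)|\lesssim R\delta/(e^{y_j}-1)$.
- The third sums to $\lesssim|q|\sum e^{y_j}\lesssim1$.
- The fourth was bounded above.

For the second term, Lemma 1(a,c) gives
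$$\sum_{j\ne k}\frac{a_k}{|a_k-a_j|}+\sum_j\frac{a_ka_j}{1-a_ka_j}\lesssim n_k\qquad(j,k>0).$$
By (14), Cauchy–Schwarz and (H3), it follows that
$$|\dot x|\sum_j|r^{(j)}|\lesssim1+\frac1R\sum_kn_k|\rho_k|\lesssim1+(\delta\|\rho\|_{\ell^1})^{1/2}.$$

Neither $-A$ nor the rotation $iN\dot x$ increases $\|\rho\|_{\ell^1}$. So $\frac d{d\tau}\|\rho\|_{\ell^1}\lesssim1+\|\rho\|_{\ell^1}^{1/2}$, and hence $\|\rho\|_{\ell^1}\lesssim1$.

The whole source in (22), rotation included, is now $\lesssim1$ in $\ell^1$, and Lemma 4 applies. Its case $j=-1$ bounds $\operatorname{Re}\rho_1$. With $\xi=\operatorname{Im}\rho_1$ we conclude that

$$|\rho_j-i\xi|\lesssim n_j^{-2}.\tag{23}$$

**Step 4: centring.** It remains to determine $\xi$ and $r_0$. Let $m_0=\lfloor R^{9/10}\rfloor$.

Solve (7) with $\psi_0=\phi_N$, $\psi_m(0)=1$ and $\varsigma=-\dot x$. Here $\dot\psi_1^0=\psi_0-\psi_1^0$ is bounded, so the maximum principle gives the hypotheses of Lemma 3. Also $\psi_\infty=Z_N$.

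The error $E_m=b_{-m}-c_m\psi_m$ vanishes for $m=0$ and for $\tau=0$. It solves $\dot E=\mathcal LE+\mathcal R+\mathcal R'$. The extra source $\mathcal R'$ collects $G$ and the inflow from the modes above $N$, so that
$$|\mathcal R'_m|\lesssim R^2\sum_{i\ge1}|b_i|+\|G\|_{L^1}\lesssim1\le c_m\omega_m .$$
Thus the total source is $\lesssim R^{1/8}c_m\omega_m$ for $m\le2m_0$. These levels form a closed system.

Split the source into dyadic pieces. The piece at $m\asymp2^n$ has $\|\cdot\|_{-1}^2\lesssim\delta^24^n$. Its response lives on $m\ge2^n$, where $\Gamma_m\ge2^n$. By Lemma 2, this response has $\|\cdot\|_0\lesssim\delta2^{n/2}$. Summing over $n$, we find
$$\sum_{m\le2m_0}\frac{|E_m/c_m|^2}{\omega_m}\lesssim\delta^2m_0 .$$
At each time, some $m\in[m_0,2m_0]$ therefore has $|E_m/c_m|\lesssim\delta m_0/R$. Since $\hat\phi_{N-m}=e^{iNx}b_{-m}$, Lemma 3 gives, for this $m$,
$$\big|\hat\phi_{N-m}/c_m-|Z_N|\big|\lesssim R^{-9/10}.$$

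Now insert (23) in (15). By (6), the constant part $i\xi$ contributes exactly $i\xi(N-m)$. Also by (6),
$$\pi^j_m\le a_j,\qquad 1-\tilde\pi_m^j\le\min(1,a_j/\omega_{m+1})\le2n_j/m .$$
Lemma 1(c) gives $\sum1/n_j\lesssim1$. So the remainder in (23) and the terms in $q$ contribute $\lesssim1/m$. Taking real and imaginary parts, we get
$$\big|r_0-|Z_N|\big|+N|\xi|\lesssim R^{-9/10}.$$

**Step 5: conclusion.** By (23) and Lemma 1(a),
$$\sum_{j>0}\frac{|\rho_j|}{e^{y_j}-1}\lesssim|\xi|S+\frac{N+S}{N^2}\lesssim R^{-9/10}.$$
This improves the first part of (H3).

The $j$-th summand in (14) has $BV$ norm at most $C|\rho_j|/(e^{y_j}-1)$. By (21) and Lemma 1(d), $\|\phi^\pm/\phi_*\|_{BV}\lesssim R^{-2}$. Hence $\|e\|_{BV}\lesssim R^{-9/10}$, which improves (H2).

By continuity, $\tau_*=T$ for large $N$. Finally,
$$H=N^2\tau+\ln|Z_N|+H_*(\theta-x)+\ln(1+e(\theta-x))+Y .$$
By (20) and $\|H_*'\|_\infty\lesssim R$, replacing $Z_N$ by $Z$ costs $\lesssim R^{-1/8}$. This proves Theorem 1. ∎

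### 3.5 The excess velocity: proof of Theorem 2

By Section 3.2 we may work with $Z[\sigma W]$. Define
$$I_T=\inf\Big\{\int_0^T|\dot w|^2\,d\tau:\ Z[w](T)=0\Big\}.$$

**Weak noise.** Continuity at $w=0$ gives $I_T>0$. To see that $I_T<\infty$, take $\dot w=\alpha/\ell$ on $[0,\ell]$ and $\dot w=0$ afterwards. As $\ell\to0$, $Z[w](T)\to1+\alpha K(T)$ locally uniformly in $\alpha$. By Hurwitz's theorem there is a zero for small $\ell$.

Let $n(s)$ count the zeros of $\alpha\mapsto Z[\alpha W](T)$ in $|\alpha|\le s$. Jensen's formula and the rotation invariance of $W$ give

$$T\lambda_T(\sigma)=\int_0^\sigma\mathbb E\,n(s)\,\frac{ds}s.\tag{24}$$

The set of $w$ for which $Z[\alpha w](T)=0$ for some $|\alpha|\le1$ is closed, and the action on it is at least $I_T$. If $Z[w](T)=0$, its interior contains $(1+\eta)w$ for every $\eta>0$, again by Hurwitz's theorem. Schilder's theorem therefore gives $s^2\ln\mathbb P(n(s)\ge1)\to-I_T$.

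The growth bound of Section 3.2 gives $n(s)\le C_T(1+s\|W\|_\infty)$. By Hölder's inequality, $\mathbb En(s)$ has the same exponential rate. With (24), this proves (ii). It also proves (i), because $\mathbb En(s)$ is positive for small $s$ and is nondecreasing.

**Strong noise, upper bound.** Itô's isometry gives
$$\mathbb E|Z(\tau)|^2=1+\sigma^2\int_0^\tau K(\tau-s)^2\,\mathbb E|Z(s)|^2\,ds .$$
By Laplace's method, for $\mu'\ge1$,
$$\int_0^\infty K^2e^{-2\mu'\tau}\,d\tau\le C\mu'^{3/4}e^{-4\pi\sqrt{\mu'}}.$$
Choose $\sqrt{\mu'}=\sqrt\mu+C'$ with $C'$ a large constant. Then $\sigma^2$ times this integral is at most $1/2$, so $\mathbb E|Z(T)|^2\le2e^{2\mu'T}$. Hence

$$\mathbb E\big(\ln|Z(T)|-\mu'T\big)_+\le1.\tag{25}$$

**Strong noise, lower bound.** Let $Z_s(\tau)$ be the solution with the noise switched off after time $s$. We use the following consequence of subharmonicity. Switching off a conditionally independent, rotation-invariant part of the noise cannot increase the mean of $\ln|Z_s(\tau)|$. To see this, multiply that part by $\alpha$ and compare $|\alpha|=1$ with $\alpha=0$.

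Put $\tau_0=\pi/\sqrt\mu$ and $\ell=\mu^{-3/4}$. Then $\eta=\sigma K(\ell)\sqrt\ell\to0$ as $\sigma\to\infty$. Fix $s$ and $\tau\ge s'\ge s+\ell$, and condition on the noise up to time $s$. On the window $[s,s+\ell]$ define
$$k(u)=K(\tau-u),\qquad a=\|kZ_s\|_{L^2},\qquad e=k\bar Z_s/a .$$

After time $s$, keep only the component $g\,e(u)\,du$ of $dW$, where $g$ is a standard complex Gaussian variable. The output at time $\tau$ is the entire function
$$\Psi(g)=Z_s(\tau)+\sigma g\int kZe\,du .$$
Since $k$ decreases, (11) gives $\|k(Z-Z_s)\|_{L^2}\le\eta\|kZ\|_{L^2}$ for $|g|\le1$. Thus
$$\Psi(g)=Z_s(\tau)+\sigma ag\,(1+O(\eta))\qquad(|g|\le1).$$

On a circle $|g|=\varrho\le1$, the mean of $\ln|\Psi|$ is at least $\ln(\sigma a\varrho/4)$. If $|\Psi(0)|\ge\sigma a\varrho/4$, this follows from subharmonicity. Otherwise the bound holds pointwise on the circle. The mean increases with $\varrho$, so averaging over $g$ gives at least $\ln(\sigma a)-C$. Applying Jensen's inequality to $a^2$, we obtain

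$$\mathbb E\ln|Z_{s'}(\tau)|\ge\ln(\sigma\sqrt\ell)-C+\frac1\ell\int_s^{s+\ell}\big(\ln K(\tau-u)+\mathbb E\ln|Z_s(u)|\big)\,du.\tag{26}$$

Let $m_n$ be the average of $\mathbb E\ln|Z_{n\tau_0}(u)|$ over $u\in[n\tau_0,n\tau_0+\ell]$. Then $m_0=0$. Apply (26) with $s=n\tau_0$ and $s'=s+\tau_0$, and average over $\tau\in[s',s'+\ell]$.

We have $\ln K(u)\ge-\frac32\ln u-\pi^2/u$. Near $\tau_0$ the second derivative of the right side is $O(\ell^{-2})$, and the linear term averages to zero. Therefore
$$m_{n+1}-m_n\ge\ln\sigma+\tfrac38\ln\mu-\pi\sqrt\mu-C\ge\mu\tau_0-C .$$

Choose $n$ with $2\tau_0\le T-n\tau_0<3\tau_0$, and apply (26) once more with $s'=\tau=T$. For large $\sigma$ and $T\ge1$,
$$\mathbb E\ln|Z(T)|\ge m_n\ge(T-3\tau_0)(\mu-C\sqrt\mu)\ge T(\mu-C\sqrt\mu).$$
Together with (25), this proves (iii). ∎

## 4. Summary and Conclusions

Near the noise threshold, the nonlinear front reduces to the linear equation (9). The noise enters near the marginal wavenumber $k=L/\nu$ and reaches the front through two consecutive cascades. Each cascade contributes one factor $P'$ to the memory kernel. The modulus of $Z$ gives the advance of the front, and its phase gives the wandering of the cusp.

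The limiting excess velocity is a function of $f/f_c$ whose mean is positive at every noise level. Below $f_c$ the mean is of Kramers type, $\exp(-(I_T+o(1))f_c/f)$. Above $f_c$ it obeys (1), which contains no fitted exponent. The form of (1) recalls the logarithmic velocity shift of Brunet and Derrida [16], although the mechanism is different. Throughout this window $H$ stays uniformly close to a translate of the giant cusp. The acceleration thus begins before any side cusp is visible, and far below the threshold $\nu^7/L^5$.

The results have a definite range. They concern even $L/\nu$, fronts that start at the giant cusp, and times of order $L^2/\nu$. The limit $L/\nu\to\infty$ is taken at fixed $f/f_c$, so the gain in velocity is a multiple of $\nu^2/L^2$. Extrapolating (1) to fixed $f$ would suggest a gain of order one with a very weak dependence on $f$, as in the simulations of [5]. We have not proved that extrapolation.
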